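\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{tikz}
\tikzset{vtx/.style={draw,circle,inner sep=1.5pt,outer sep=0pt}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{\it Example}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Monotonicity equivalence and synchronizability
by gluing at an extremal element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $(P_\alpha:\alpha\in\A)$ be a stochastically increasing system of
probability distributions on a finite poset $\Sc$, indexed by a finite
poset $\A$. Machida proved that the system has an order-preserving
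coupling when $\Sc$ is in Class~W and $\A$ is synchronizable.
We give a short proof of this theorem, including its two one-sided cases.
We cut $\Sc$ at a maximal element, add couplings for the two pieces,
and subtract a unit mass at a constant map. The resulting signed measure
has a nonnegative marginal on each principal up-set of $\A$, and
synchronizability allows these marginals to be sampled one after another.
We also give a short proof of Machida's converse, based on the Helly
property for connected down-sets.

\medskip\par\noindent
{\em AMS\/} 2020 {\em subject classifications.\/}
Primary 60E05; secondary 06A06, 05C05, 05C65.
\end{abstract}

\section{Introduction}

All partially ordered sets (posets) in this paper are finite.
The state poset $\Sc$ and the index poset $\A$ have connected Hasse
diagrams, which we regard as undirected graphs. An \emph{up-set} is a subset
closed under passing to larger elements, and a \emph{down-set} is the
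complement of an up-set. The stochastic ordering $P\preceq P'$ of probability
measures on $\Sc$ means that $P(U)\le P'(U)$ for all up-sets $U$.

A system $(P_\alpha:\alpha\in\A)$ of probability measures on $\Sc$ is
\emph{stochastically monotone} if $\alpha\le\beta$ implies
$P_\alpha\preceq P_\beta$. It is \emph{realizably monotone} if some random
monotone (i.e., order-preserving) map $\alpha\mapsto X_\alpha$ from $\A$ to
$\Sc$ has $X_\alpha$ distributed as $P_\alpha$ for every $\alpha$.
The second property implies the first. When the converse is true for all
systems, \emph{monotonicity equivalence} is said to hold for $(\A,\Sc)$.
Reversing the orders of both posets does not affect this notion.
The case of a chain $\A$ goes back to Strassen~\cite{strassen} and Kamae,
Krengel and O'Brien~\cite{kko}. Fill and Machida~\cite{fm2001} settled the
general problem for every $\Sc$ outside the class described next.

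Suppose that the Hasse diagram of $\Sc$ is a tree, and call a vertex of
degree at least three a \emph{branch point}. Then $\Sc$ is in
\emph{Class}~W if each branch point is maximal or minimal, in
\emph{Class}~W$_\star$ if each is maximal, and in \emph{Class}~W$^\star$ if
each is minimal \cite[Definition~2.3]{classw}. If there is no branch point
then the diagram is a path and $\Sc$ is an \emph{up-down poset}; we count
such posets in all three classes. These classes can also be introduced by
excluding induced subposets, and the exclusions imply the conditions above:
a branch point and three suitable neighbors induce a W$_\star$-poset, a
W$^\star$-poset or a Y-poset of~\cite{classw} according as the branch point
is maximal, minimal or neither.

Let $D_\A$ be the set of minimal elements of $\A$, and write
\begin{equation*}
  D_\A(\alpha)=\{\beta\in D_\A:\beta\le\alpha\},
  \qquad
  \A(\beta)=\{\alpha\in\A:\alpha\ge\beta\}.
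\end{equation*}
The graph $G_\A$ on $D_\A$ joins two distinct minimal elements when they have
a common upper bound; it is connected because $\A$ is. A spanning tree $T$ of
$G_\A$ is \emph{locally connected} if every $D_\A(\alpha)$ induces a subtree
of $T$. When such a tree exists, $\A$ is \emph{synchronizable for
Class}~W$_\star$. The dual condition, on maximal elements, defines
synchronizability for Class~W$^\star$, and $\A$ is \emph{synchronizable} when
both conditions hold.

The main theorem of Machida~\cite[Theorem~3.1]{classw}, stated below as
Theorem~\ref{me.sync}, derives monotonicity equivalence from
synchronizability. Its first case already appears in the
thesis~\cite{thesis} and was announced in~\cite{fm2002}. The proof
in~\cite{classw} builds inverse transforms recursively over a rooted plane
tree and relates them by recursively defined measure-preserving bijections.
It then shows that compositions of the bijections agree along different
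paths in a product of two spanning trees.

In Section~\ref{me.sec} we replace these constructions by the single
formula~\eqref{signed}. It shows that, for a synchronizable $\A$,
monotonicity equivalence is preserved when two state posets are glued at a
maximal or a minimal element (Proposition~\ref{glue.prop}). The theorem then
follows by induction from the case of a path. Two elementary known facts are
used, and we include their proofs: the inverse transform on a path
\cite[Theorem~6.1]{fm2001}, and the extension of consistent marginals along
a tree, due to Vorob'ev~\cite{vorobev}. The closest precedent we know for the
gluing step is \cite[Lemma~2.6]{ctmc}. There a system is collapsed onto two
glued pieces in order to interpolate one further distribution, and
nonnegativity is arranged by mixing with point masses. Here we combine joint
laws instead, and allow the result to have a negative mass. Signed joint laws
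with nonnegative marginals are familiar from the study of
contextuality~\cite{ab}.

In Section~\ref{mi.sec} we reprove the converse
\cite[Proposition~4.1]{classw}. A Helly property takes the place of the
minimum weight spanning trees and induced fences used there.

\section{Monotonicity equivalence by gluing}\label{me.sec}

This section contains a complete proof of the following result.

\begin{theorem}[Machida]\label{me.sync}
Monotonicity equivalence holds for $(\A,\Sc)$ in each of these cases:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\Sc$ is in Class W and $\A$ is synchronizable;
\item $\Sc$ is in Class W$_\star$ and $\A$ is synchronizable for
Class W$_\star$;
\item $\Sc$ is in Class W$^\star$ and $\A$ is synchronizable for
Class W$^\star$.
\end{enumerate}
\end{theorem}

\subsection{Inverse transforms on a path}

\begin{lemma}\label{path.lem}
If $\Sc$ is an up-down poset then monotonicity equivalence holds for
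$(\A,\Sc)$ with any $\A$.
\end{lemma}

\begin{proof}
List the vertices as $x_0,\ldots,x_N$ along the path, and put
$L_k=\{x_0,\ldots,x_k\}$. For $k<N$ the set $L_k$ is a down-set if
$x_k<x_{k+1}$, and an up-set if $x_k>x_{k+1}$. Given a stochastically
monotone system, take $\omega$ uniform on $[0,1)$ and define $X_\alpha$ by
\begin{equation*}
  X_\alpha\in L_k \iff \omega<P_\alpha(L_k),\qquad k=0,\ldots,N.
\end{equation*}
Then $X_\alpha$ has law $P_\alpha$. Suppose that $\alpha\le\beta$,
$X_\alpha=x_i$ and $X_\beta=x_j$. If $i\le k<j$ then
$P_\beta(L_k)\le\omega<P_\alpha(L_k)$, so $L_k$ is not an up-set and
$x_k<x_{k+1}$. If $j\le k<i$ then $P_\alpha(L_k)\le\omega<P_\beta(L_k)$, so
$L_k$ is not a down-set and $x_{k+1}<x_k$. Thus every step of the path from
$x_i$ to $x_j$ goes upward, and $X_\alpha\le X_\beta$.
\end{proof}

\subsection{Sampling along a locally connected tree}

Let $\Sc^B$ denote the finite set of all maps from $B\subseteq\A$ to $\Sc$.
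For a signed measure $Q$ on $\Sc^\A$, the \emph{marginal} $Q_B$ is the image
of $Q$ under restriction of maps to $B$.

\begin{lemma}\label{tree.lem}
Let $\A$ be synchronizable for Class W$_\star$, and let $Q$ be a signed
measure on $\Sc^\A$ such that $Q_{\A(\beta)}$ is a probability measure for
every $\beta\in D_\A$. Then there is a random map $X$ from $\A$ to $\Sc$
whose restriction to $\A(\beta)$ has law $Q_{\A(\beta)}$ for every
$\beta\in D_\A$.
\end{lemma}

\begin{proof}
Let $T$ be a locally connected spanning tree. Enumerate its vertices as
$\beta_1,\ldots,\beta_m$ so that each $\beta_k$ with $k\ge2$ has a neighbor
$\beta_{p(k)}$ with $p(k)<k$. For $j<k$ the path in $T$ from $\beta_k$ to
$\beta_j$ passes through $\beta_{p(k)}$. Hence any $D_\A(\alpha)$ containing
$\beta_k$ and $\beta_j$ contains $\beta_{p(k)}$, which says that
\begin{equation}\label{overlap}
  B_k:=\A(\beta_k)\cap\bigcup_{j<k}\A(\beta_j)\subseteq\A(\beta_{p(k)}).
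\end{equation}

Sample $X$ on $\A(\beta_1)$ from $Q_{\A(\beta_1)}$. Suppose that $X$ has been
defined, with the required law, on each $\A(\beta_j)$ with $j<k$.
By~\eqref{overlap} its restriction to $B_k$ has law $Q_{B_k}$, which is also
the marginal of $Q_{\A(\beta_k)}$ on $B_k$. Sample the coordinates in
$\A(\beta_k)\setminus B_k$ from their conditional law under
$Q_{\A(\beta_k)}$, given the values already chosen on $B_k$. Then $X$ has the
required law on $\A(\beta_k)$ as well. After $m$ steps $X$ is defined on all
of $\A$.
\end{proof}

\subsection{Signed measures and glued posets}

We say that $\Sc$ is \emph{glued at $z$} from induced subposets $\Sc_1$ and
$\Sc_2$ if $\Sc_1\cup\Sc_2=\Sc$, $\Sc_1\cap\Sc_2=\{z\}$, and every comparable
pair of $\Sc$ lies within $\Sc_1$ or within $\Sc_2$. The Hasse diagrams need
not be trees here. We write $\delta_x$ for the unit mass at $x$.

\begin{proposition}\label{glue.prop}
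Let $\Sc$ be glued at $z$ from $\Sc_1$ and $\Sc_2$. Suppose that $z$ is
maximal in $\Sc$ and $\A$ is synchronizable for Class W$_\star$, or that $z$
is minimal in $\Sc$ and $\A$ is synchronizable for Class W$^\star$.
If monotonicity equivalence holds for $(\A,\Sc_1)$ and $(\A,\Sc_2)$ then it
holds for $(\A,\Sc)$.
\end{proposition}

\begin{proof}
By duality it is enough to treat the first alternative. Let
$(P_\alpha:\alpha\in\A)$ be stochastically monotone on $\Sc$. For $i=1,2$ let
$r_i:\Sc\to\Sc_i$ fix the elements of $\Sc_i$ and send all others to $z$.
On any comparable pair $r_i$ is the identity or a constant, so it is
monotone. Preimages of up-sets are therefore up-sets, and the measures
$P^i_\alpha=P_\alpha\circ r_i^{-1}$ form a stochastically monotone system on
$\Sc_i$. By hypothesis this system is realized by a random monotone map.
Let $Q^i$ be its law, viewed as a measure on $\Sc^\A$, and set
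\begin{equation}\label{signed}
  Q=Q^1+Q^2-\delta_{\mathbf z},
\end{equation}
where $\mathbf z$ is the constant map with value $z$. Since
$\delta_{r_1(x)}+\delta_{r_2(x)}-\delta_z=\delta_x$ for every $x\in\Sc$, we
have
\begin{equation}\label{one.marginal}
  Q_{\{\alpha\}}=P^1_\alpha+P^2_\alpha-\delta_z=P_\alpha,
  \qquad\alpha\in\A.
\end{equation}

Fix $\beta\in D_\A$. The marginal $Q_{\A(\beta)}$ has total mass one, gives
mass zero to each map that is not monotone, and can be negative only at the
constant map with value $z$. Because $z$ is maximal, this constant map is the
\emph{only} monotone map $h:\A(\beta)\to\Sc$ with $h(\beta)=z$.
By~\eqref{one.marginal} its mass is therefore
\begin{equation*}
  Q_{\A(\beta)}(\{h:h(\beta)=z\})=P_\beta(\{z\})\ge0.
\end{equation*}
So $Q_{\A(\beta)}$ is a probability measure on monotone maps.

Let $X$ be the random map given by Lemma~\ref{tree.lem}. Any pair
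$\alpha\le\alpha'$ lies in $\A(\beta)$ for some $\beta\in D_\A$. Hence
$X_\alpha\le X_{\alpha'}$ almost surely, and $X_\alpha$ has law $P_\alpha$
by~\eqref{one.marginal}. After a null event is discarded, $X$ is a random
monotone map realizing the system.
\end{proof}

\begin{figure}[ht]\begin{center}
\begin{tabular}{ccc}
\begin{tikzpicture}
  \node[vtx,label=below:$b_0$] (b0) at (0,0) {};
  \node[vtx,label=above:$a_1$] (a1) at (0.8,1.2) {};
  \node[vtx,label=below:$b_1$] (b1) at (1.6,0) {};
  \node[vtx,label=above:$a_2$] (a2) at (2.4,1.2) {};
  \node[vtx,label=below:$b_2$] (b2) at (3.2,0) {};
  \draw[thick] (b0) -- (a1) -- (b1) -- (a2) -- (b2);
\end{tikzpicture}
& \hspace{5ex} &
\begin{tikzpicture}
  \node[vtx,label=above:$z$] (z) at (0,1.2) {};
  \node[vtx,label=below:$y_1$] (y1) at (-1.2,0) {};
  \node[vtx,label=below:$y_2$] (y2) at (0,0) {};
  \node[vtx,label=below:$y_3$] (y3) at (1.2,0) {};
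  \draw[thick] (z) -- (y1) (z) -- (y2) (z) -- (y3);
\end{tikzpicture}
\\
(a) Index poset $\A$ & & (b) State poset $\Sc$
\end{tabular}
\caption{The posets of Example~\ref{fence.ex}.}\label{ex.fig}
\end{center}\end{figure}

\begin{example}\label{fence.ex}
For the posets of Figure~\ref{ex.fig}, list the indices in the order
$b_0,a_1,b_1,a_2,b_2$, and assign to them the uniform distributions on
$\{y_1,y_2\}$, $\{y_2,z\}$, $\{y_2,y_3\}$, $\{y_3,z\}$, $\{y_1,y_3\}$.
Take $\Sc_1=\{y_1,z,y_2\}$ and $\Sc_2=\{z,y_3\}$, with $Q^1$ and $Q^2$ from
Lemma~\ref{path.lem}. Then $Q$ gives mass $-1/2$ to $\mathbf z$ and mass
$1/2$ to each of
\begin{equation*}
  (y_1,z,z,z,y_1),\qquad (y_2,y_2,y_2,z,z),\qquad (z,z,y_3,y_3,y_3).
\end{equation*}
On each $\A(b_j)$ one of these three maps is constantly $z$, and it cancels
the negative mass. Sampling along the tree $(b_0,b_1,b_2)$ produces
$(y_1,z,y_3,y_3,y_3)$ or $(y_2,y_2,y_2,z,y_1)$, each with probability $1/2$.
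\end{example}

\subsection{Proof of Theorem~\ref{me.sync}}

Fix $\A$ and one of the cases (i)--(iii), and use induction on $|\Sc|$.
If $\Sc$ has no branch point, apply Lemma~\ref{path.lem}. Otherwise delete a
branch point $z$ from the Hasse diagram. Let $\Sc_1$ consist of $z$ and one
of the resulting components, and let $\Sc_2$ consist of $z$ and all the other
components.

In $\Sc$ we have $x\le y$ exactly when the unique path from $x$ to $y$ goes
upward at each step. Consequently the Hasse diagram of the induced subposet
$\Sc_i$ is the corresponding proper subtree. Its branch points are branch
points of $\Sc$, and they remain maximal or minimal as they were in $\Sc$.
So $\Sc_i$ is in the same class, and monotonicity equivalence holds for
$(\A,\Sc_i)$ by induction. Since $z$ is maximal or minimal, it is not an
interior vertex of any upward path; hence $\Sc$ is glued at $z$ from $\Sc_1$
and $\Sc_2$. Each of (i)--(iii) supplies the kind of synchronizability that
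Proposition~\ref{glue.prop} requires at $z$, and that proposition completes
the induction. \qed

\section{Monotonicity inequivalence by connected down-sets}\label{mi.sec}

The \emph{$m$-legged} W$_\star$-\emph{poset} consists of pairwise
incomparable elements $y_1,\ldots,y_m$ and an element $z$ above all of them;
Figure~\ref{ex.fig}(b) shows $m=3$. We now prove the converse to
Theorem~\ref{me.sync} in the form given in~\cite{classw}.

\begin{proposition}[Machida]\label{converse}
Suppose that $\A$ is not synchronizable for Class W$_\star$. Then for some
$m\ge3$ the $m$-legged W$_\star$-poset carries a system indexed by $\A$ which
is stochastically monotone but not realizably monotone.
\end{proposition}

With its dual and Theorem~\ref{me.sync}, this shows that $\A$ is
synchronizable if and only if monotonicity equivalence holds for $(\A,\Sc)$
with every $\Sc$ in Class~W. For one fixed $\Sc$, equivalence can hold
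without synchronizability \cite[Section~3.2]{fm2002}.

\subsection{Spanning trees and the Helly property}

The next lemma is a special case of the characterization of families of
subtrees by Duchet, Flament and Slater (see also~\cite{cnss}). We prove it
directly.

\begin{lemma}\label{helly.lem}
Let $\F$ be a family of nonempty subsets of a finite nonempty set $D$ such
that
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item the union of two intersecting members of $\F$ belongs to $\F$;
\item any pairwise intersecting members of $\F$ have a common element.
\end{enumerate}
Then there is a tree with vertex set $D$ in which every member of $\F$
induces a subtree.
\end{lemma}

\begin{proof}
We use induction on $|D|$. If $\F$ has no member other than $D$, any tree
will do. Otherwise let $C$ be maximal under inclusion among the members other
than $D$, and put $C'=D\setminus C$. Call $B\in\F$ \emph{crossing} if it
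meets both $C$ and $C'$. For such a $B$, condition (a) and the maximality of
$C$ give $B\cup C=D$, that is, $B\supseteq C'$. Thus $C$ and the crossing
members intersect pairwise, and by (b) some $c\in C$ lies in every crossing
member.

The families
\begin{equation*}
  \{B\cap C:B\in\F,\ B\cap C\neq\varnothing\}
  \quad\mbox{and}\quad
  \{B\in\F:B\subseteq C'\}
\end{equation*}
inherit (a) and (b); to obtain (b) for the first one, adjoin $C$ to the
members of $\F$ concerned. By induction they have trees on $C$ and on $C'$.
Join the two trees by an edge from $c$ to any vertex of $C'$. A member of
$\F$ that is not crossing induces a subtree of one of the two trees.
A crossing member $B$ is the union of the subtree $B\cap C$, which contains
$c$, and the whole tree on $C'$, so it induces a subtree as well.
\end{proof}

\subsection{Proof of Proposition~\ref{converse}}

Call a nonempty down-set $V$ of $\A$ \emph{connected} if any two of its
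elements are linked by a sequence in $V$ whose consecutive terms are
comparable. Let $\F$ be the family of sets $V\cap D_\A$ for such $V$.
It satisfies (a) of Lemma~\ref{helly.lem}, and it contains each
$D_\A(\alpha)$ because the down-set $\{\gamma:\gamma\le\alpha\}$ is
connected.

Suppose that $\F$ also satisfies (b). Then there is a tree $T$ on $D_\A$ in
which every $D_\A(\alpha)$ induces a subtree. Let $e$ be an edge of $T$.
Since $G_\A$ is connected, some $D_\A(\alpha)$ meets both components of
$T-e$. This subtree contains both ends of $e$, so $e$ is an edge of $G_\A$.
Hence $T$ is a locally connected spanning tree of $G_\A$, contrary to the
hypothesis.

So (b) fails: there are connected down-sets $V_1,\ldots,V_m$ which intersect
pairwise and have no element of $D_\A$ in common. Being down-sets, they have
no common element at all, and in particular $m\ge3$. On the $m$-legged
W$_\star$-poset define
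\begin{equation}\label{counter}
  P_\alpha(\{y_i\})=
  \begin{cases}
    1/(m-1) & \mbox{if $\alpha\in V_i$;}\\
    0       & \mbox{otherwise,}
  \end{cases}
\end{equation}
and place the remaining mass at $z$. This is possible because $\alpha$ lies
in at most $m-1$ of the sets $V_i$. Each $P_\alpha(\{y_i\})$ is nonincreasing
in $\alpha$, and every proper down-set of the state poset is a subset of
$\{y_1,\ldots,y_m\}$. The system is therefore stochastically monotone.

We finish by counting disjoint events, as in \cite[Section~4.2]{classw}.
Suppose that a random monotone map $X$ realizes the system. If
$\alpha\le\beta$ both lie in $V_i$ then
$\{X_\beta=y_i\}\subseteq\{X_\alpha=y_i\}$, and both events have probability
$1/(m-1)$. Since $V_i$ is connected, all the events $\{X_\alpha=y_i\}$ with
$\alpha\in V_i$ agree almost surely with a single event $E_i$. For $i\neq j$,
choosing $\alpha\in V_i\cap V_j$ shows that $E_i\cap E_j$ is null. Then
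$E_1\cup\cdots\cup E_m$ has probability $m/(m-1)>1$, which is impossible.
\qed

\begin{example}
Add to Figure~\ref{ex.fig}(a) an element $a_0$ above $b_0$ and $b_2$.
The down-sets $V_1,V_2,V_3$ generated by $a_0,a_1,a_2$ intersect pairwise and
have no common element. Formula~\eqref{counter} gives the system of
Example~\ref{fence.ex} together with the uniform distribution $P_{a_0}$ on
$\{y_1,z\}$, and this enlarged system is not realizably monotone.
\end{example}

\end{document}
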